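\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\res}{{\bf k}}

\title{\bf A short proof of the structure theorem for almost stretched
Gorenstein rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $(A,\m)$ be an Artinian local ring with residue field $\res$. We write
$v(M)$ for the minimal number of generators of a module $M$, and we put
$$h:=v(\m),\qquad s:=\max\{j:\m^j\neq 0\},\qquad H_A(j):=v(\m^j).$$
The ring $A$ is {\bf stretched} if $v(\m^2)=1$ and {\bf almost stretched} if
$v(\m^2)=2$. It is Gorenstein when its socle $0:\m$ is one-dimensional over
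$\res$. In that case $0:\m=\m^s$, so an almost stretched Gorenstein ring has
$s\ge 3$.

Sally \cite{Sal} described the stretched Gorenstein rings by generators and
relations. Elias and Valla \cite[Theorem 4.1]{EV} did the same for the almost
stretched ones, when $\res$ has characteristic zero. The Hilbert function of
such a ring is
\begin{equation}\label{HF}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
j      & 0 & 1 & 2 & \dots & t & t+1 & \dots & s & s+1\\ \hline
H_A(j) & 1 & h & 2 & \dots & 2 & 1   & \dots & 1 & 0
\end{array}
\end{equation}
for some $t$ with $2\le t\le s-1$, and their theorem gives a minimal basis
$x_1,\dots,x_h$ of $\m$ such that
\begin{equation}\label{rel}
\begin{cases}
x_1x_j=0     & \text{for } 3\le j\le h\\
x_ix_j=0     & \text{for } 2\le i<j\le h\\
x_j^2=u_jx_1^s & \text{for } 3\le j\le h\\
x_2^2=ax_1x_2+wx_1^{s-t+1}\\
x_1^tx_2=0,
\end{cases}
\end{equation}
where $a\in A$ and $w,u_3,\dots,u_h$ are units. They later applied it to
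Poincar\'e series \cite{EV2} and to the isomorphism problem \cite{EV3}.

The proof in \cite{EV} obtains generators for the powers of $\m$ from
Macaulay's theorem on Hilbert functions and the strong stability of generic
initial ideals. It reaches the equation for $x_2^2$ through three auxiliary
claims, and shows by a separate computation that the $u_j$ are units. Only then
can it achieve $x_2x_j=0$, by a change of $x_2$ which forces a second look at the
earlier equations.

Part of the theorem has since been approached in other ways. Casnati and Notari
\cite[Section 3]{CN} split off a sum of squares by means of inverse systems,
over an algebraically closed field of characteristic zero. Closest to the
present note is the work of Gupta \cite[Section 3]{Gup}. For any residue field
he proves that $\m^2=x\m$ for some $x$, noting that for infinite $\res$ this
follows from a theorem of Eakin and Sathaye \cite{ES}. He then uses Matlis
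duality and a perfect pairing to separate $x_3,\dots,x_h$ from $x_1,x_2$. These
splitting results do not give the last two equations of (\ref{rel}).

Here we prove the whole theorem, the Hilbert function included, using only
Nakayama's lemma, a $2\times2$ determinant and the diagonalization of a
symmetric bilinear form. The determinant replaces the generic initial ideal
(Lemma \ref{pencil}). After that, the proof rests on the single element
$\sigma=x_1^{t-1}x_2$, whose product with $x_2$ generates the socle.
Subtracting multiples of $\sigma$ from $x_3,\dots,x_h$ gives $x_2x_j=0$ at once.
Thus $x_2$ need not be changed again, and the $u_j$ are units simply because no
$x_j$ lies in the socle.

Several ingredients come from the papers above. The substitutions giving
$x_1x_j=0$ and $x_1^tx_2=0$, the use of $x_1^{t-1}x_2^2\ne0$ to find the exponent
$s-t+1$, and the diagonalization are in \cite{EV}. Our corrected $x_j$ even
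occurs there, up to a unit, as the test element called $\rho$. Starting from
$\m^2=x\m$ and correcting the generators by elements of $(0:x)\cap\m^2$ is the
strategy of \cite{Gup}; having $\sigma$ explicitly removes the need for duality.
No result of these papers is used in the proofs.

The proof of the theorem occupies Sections 2 and 3, where we assume that
\begin{equation}\tag{$*$}\label{hyp}
\res \text{ is infinite and } 2s\neq 0 \text{ in } \res .
\end{equation}
This always holds in characteristic zero. In Section 4 we recover the
description of the defining ideal and its converse
\cite[Corollary 4.2 and Theorem 4.7]{EV}, again with short proofs.

\section{Generators for the powers of $\m$.}

Suppose that $x,y\in\m$ satisfy $\m^2=(x^2,xy)$. Then $\m^2=x\m$, and by
induction
\begin{equation}\label{powers}
\m^j=x^{j-2}\m^2=(x^j,x^{j-1}y)\qquad\text{for every } j\ge2 .
\end{equation}

\begin{lemma}\label{pencil}
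If $A$ is almost stretched and $(*)$ holds, there are $x,y\in\m$ such that
$\m^2=(x^2,xy)$ and $x^s\neq0$.
\end{lemma}

\begin{proof}
The identity $2fg=(f+g)^2-f^2-g^2$ shows that $\m^2$ is generated by squares.
Hence $\m^2=(p^2,y^2)$ for some $p,y\in\m$. Write $py=\alpha p^2+\beta y^2$.
For $\lambda\in A$ and $x=p+\lambda y$ we have
$$
\begin{pmatrix} xp\\ xy\end{pmatrix}=
\begin{pmatrix} 1+\lambda\alpha & \lambda\beta\\ \alpha & \beta+\lambda
\end{pmatrix}
\begin{pmatrix} p^2\\ y^2\end{pmatrix}.
$$
The determinant is $\beta+\lambda+\alpha\lambda^2$, which is a unit for all
$\lambda$ outside at most two residue classes. For all these $\lambda$ we get
$\m^2=(xp,xy)=(x^2,xy)$.

Fix one such $\lambda$. By (\ref{powers}) the elements $x^s$ and $x^{s-1}y$ are
not both zero. Therefore
$$(x+\mu y)^s=x^s+s\mu\, x^{s-1}y+\dots+\mu^sy^s$$
is a nonzero polynomial in the residue class of $\mu$, with coefficients in the
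$\res$-vector space $\m^s$. As $\res$ is infinite, we can choose $\mu$ so that
$(x+\mu y)^s\ne 0$ and $\lambda+\mu$ avoids the excluded classes. The pair
$x+\mu y$, $y$ has both properties.
\end{proof}

\section{Almost stretched Gorenstein local rings.}

\begin{theorem}\label{main}
Let $(A,\m)$ be an almost stretched Artinian Gorenstein local ring with
embedding dimension $h$ and socle degree $s$. Assume that $\res$ has
characteristic zero or, more generally, that $(*)$ holds. Then $H_A$ is given by
{\rm(\ref{HF})} for some $t$ with $s\ge t+1\ge3$, and $\m$ has a minimal basis
$x_1,\dots,x_h$ satisfying {\rm(\ref{rel})}, with $a\in A$ and
$w,u_3,\dots,u_h\notin\m$.
\end{theorem}

\begin{proof}
Take $x,y$ as in Lemma \ref{pencil}. The socle of $A$ is $\m^s=(x^s)$, and
$\m^2=x\m$ gives $\m^2(0:x)=0$. In other words
\begin{equation}\label{soc}
\m\,(0:x)\subseteq (x^s).
\end{equation}

Let $t$ be the least positive integer with $x^ty\in(x^{t+1})$. We have $t\le s-1$
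because $\m^s=(x^s)$, and $t\ge2$ because $\m^2$ is not principal. For $j\le s$
we have $x^j\notin\m^{j+1}$, so $\m^j$ is principal only if $\m^j=(x^j)$.
Together with (\ref{powers}), this proves (\ref{HF}).

If $x^ty=cx^{t+1}$, we replace $y$ by $y-cx$. This affects neither
(\ref{powers}) nor $t$, and now
$$x^ty=0 .$$
Put $\sigma:=x^{t-1}y$. By the choice of $t$ we have $\sigma\notin(x^t)$, so
$\sigma$ is not in the socle.

\medskip\noindent
{\bf Claim 1.} The socle is generated by $y\sigma$, and
$\m=(x,y)+\bigl(0:(x,y)\bigr)$.

\smallskip
From $x\m=x(x,y)$ we get $\m=(x,y)+(0:x)$. The element $\sigma$ is killed by $x$.
Being a multiple of $x$, it is also killed by $0:x$. Hence $y\sigma\neq0$, and by
(\ref{soc}) $y\sigma$ generates the socle. Now let $z\in0:x$. By (\ref{soc}),
$yz=by\sigma$ for some $b\in A$, so $z-b\sigma$ is killed by both $x$ and $y$.
Since $\sigma\in(x,y)$, the claim follows.

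\medskip\noindent
{\bf Claim 2.} $y^2=axy+wx^{s-t+1}$ for some $a\in A$ and some unit $w$.

\smallskip
We have $y^2\notin(xy)$, since $x^{t-1}$ kills $xy$ while
$x^{t-1}y^2=y\sigma\ne0$. Let $n\ge2$ be the largest integer such that $y^2$
belongs to $(xy)+\m^n=(xy,x^n)$, and write $y^2=axy+wx^n$. By maximality $w$ is a
unit. Multiplying by $x^{t-1}$, we find that $wx^{n+t-1}=y\sigma$ is a nonzero
element of the socle. Hence $n+t-1=s$, as claimed.

\medskip
The elements $x_1:=x$ and $x_2:=y$ are independent modulo $\m^2$, because $x^2$
and $xy$ are independent modulo $\m^3$. By Claim 1 we can complete them to a
minimal basis of $\m$ with elements $x_3,\dots,x_h$ of $0:(x,y)$. Let
$N:=(x_3,\dots,x_h)$. By (\ref{soc}), multiplication induces a symmetric
bilinear form
$$N/\m N\times N/\m N\longrightarrow (x^s)\cong\res .$$
Since $2\ne0$ in $\res$, this form has an orthogonal basis. So we may choose the
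generators $x_3,\dots,x_h$ of $N$ in such a way that $x_ix_j=0$ for
$3\le i<j\le h$. Write $x_j^2=u_jx^s$ for $j\ge 3$. If $u_j$ were not a unit,
$x_j$ would kill every generator of $\m$ and lie in $\m^s\subseteq\m^2$, which is
impossible. All the equations (\ref{rel}) are now established.
\end{proof}

\begin{remark}
The condition $s\ne0$ in $\res$ cannot be dropped. Suppose that the
characteristic of $\res$ divides $s\ge3$. The ring $\res[X,Y]/(X^s,Y^2)$ is almost
stretched and Gorenstein of socle degree $s$, and every element of its maximal
ideal has $s$-th power zero. But the equations (\ref{rel}) imply $\m^s=(x_1^s)$.
\end{remark}

\section{The defining ideals.}

Let $(R,\n)$ be a regular local ring of dimension $h\ge2$, with arbitrary residue
field. Given a minimal basis $x_1,\dots,x_h$ of $\n$, integers $s\ge t+1\ge3$,
an element $a\in R$ and units $w,u_3,\dots,u_h\in R$, let $J$ be the ideal
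generated by
\begin{equation}\label{gens}
\begin{gathered}
\{x_1x_j\}_{3\le j\le h},\quad \{x_ix_j\}_{2\le i<j\le h},\quad
\{x_j^2-u_jx_1^s\}_{3\le j\le h},\\
q:=x_2^2-ax_1x_2-wx_1^{s-t+1},\quad x_1^tx_2 .
\end{gathered}
\end{equation}
We keep writing $x,y$ for $x_1,x_2$ and for their images in quotients of $R$.
The maximal ideal $\m$ of $R/J$ satisfies $\m^2=(x^2,xy)$, so (\ref{powers})
holds in $R/J$. In this ring we also have
\begin{equation}\label{top}
x^ty=0,\qquad x^{t-1}y^2=wx^s,\qquad\text{and hence}\qquad x^{s+1}=0 .
\end{equation}
It follows that $H_{R/J}$ is bounded above, term by term, by (\ref{HF}).

\begin{lemma}\label{nonzero}
The elements {\rm(\ref{gens})} generate $J$ minimally, and $x^s\notin J$.
\end{lemma}

\begin{proof}
The regular local ring $T:=R/(x_3,\dots,x_h)$ is factorial, and its prime element
$x$ does not divide $q$. So $x^tf\in qT$ implies $f\in qT$. Consequently
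\begin{equation}\label{T}
x^ty\notin(q,x^s)T\qquad\text{and}\qquad x^s\notin(q,x^ty)T,
\end{equation}
for otherwise we would have $y\in(q,x^{s-t})T\subseteq(x,y^2)T$ or
$x^{s-t}\in(q,y)T=(x^{s-t+1},y)T$, and both are false.

The element $x^ty$ lies in $\n^3$, while the other elements of (\ref{gens}) are
linearly independent in $\n^2/\n^3$. So only $x^ty$ could be redundant, and the
first part of (\ref{T}) shows that it is not.

Suppose that $x^s\in J$. Express $x^s$ as a combination of the elements
(\ref{gens}), and let $r_j$ be the coefficient of $x_j^2-u_jx^s$. Modulo all the
$x_i$ with $i\ne j$ the expression reads $0=r_jx_j^2$, so $r_j\in\n$. In $T$ it
gives $(1+\sum_j r_ju_j)x^s\in(q,x^ty)T$, against the second part of (\ref{T}).
\end{proof}

\begin{corollary}
Let $I\subseteq\n^2$ be an ideal such that $R/I$ is almost stretched, Artinian
and Gorenstein, and satisfies $(*)$. Then $I$ is minimally generated by elements
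of the form {\rm(\ref{gens})}. In particular $v(I)=\binom{h+1}{2}-1$.
\end{corollary}

\begin{proof}
Lifting the elements given by Theorem \ref{main} to $R$, we get an ideal
$J\subseteq I$ as above. Since $H_{R/J}\le H_{R/I}$, the length of $R/J$ is at most
that of $R/I$, so $J=I$. Minimality follows from Lemma \ref{nonzero}, and the
list (\ref{gens}) has $\binom{h+1}{2}-1$ elements.
\end{proof}

We end with the converse.

\begin{theorem}
For every ideal $J$ generated as in {\rm(\ref{gens})}, the ring $R/J$ is almost
stretched, Artinian and Gorenstein, with Hilbert function {\rm(\ref{HF})}.
\end{theorem}

\begin{proof}
We work in $R/J$, where $x^s\ne0$ by Lemma \ref{nonzero}. Let $2\le j\le t$ and
$r=\alpha x^j+\beta x^{j-1}y$. By (\ref{top}),
$$x^{s-j}\,r=\alpha x^s,\qquad x^{t-j}y\,r=\beta wx^s .$$
The multipliers $x^{s-j}$ and $x^{t-j}y$ kill the socle. By (\ref{powers}) and
(\ref{top}) they also kill $\m^{j+1}$. So if $r$ lies in either of these ideals,
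then $\alpha,\beta\in\m$. This shows that $H_{R/J}(j)=2$, and that a socle element
of $\m^j$ belongs to $\m^{j+1}$. For $t<j\le s$ we have $\m^j=(x^j)\ne0$, and
$H_{R/J}(1)=h$ because $J\subseteq\n^2$. This proves (\ref{HF}).

Now let $r=\alpha x+\beta y+\sum_{i\ge3}\gamma_ix_i$ be in the socle. From $xr=0$
we get $\alpha,\beta\in\m$, and from $0=x_ir=\gamma_iu_ix^s$ we get $\gamma_i\in\m$.
Thus $r\in\m^2$, and by the first paragraph $r\in\m^{t+1}=(x^{t+1})$. If $r\ne0$,
it is therefore a unit times a power of $x$, and $xr=0$ forces this power to be
$x^s$. Hence the socle is $(x^s)$.
\end{proof}

\end{document}
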